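\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Short proofs for the Hopf algebra of twin binary trees]
{Short proofs for the Hopf algebra \\ of pairs of twin binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PS}{{\sf P}}
\newcommand{\QS}{{\sf Q}}
\newcommand{\FQSym}{{\bf FQSym}}
\newcommand{\Baxter}{{\bf Baxter}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\HH}{{\bf H}}
\newcommand{\Std}{\operatorname{std}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Over}{\,\diagup\,}
\newcommand{\g}{\mathfrak{g}}

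\begin{document}

\begin{abstract}
    Giraudo showed that the classes of the Baxter congruence are encoded by
    pairs of twin binary trees, that each class of permutations contains one
    Baxter permutation, and that the class sums span a free and self-dual
    Hopf algebra. We give a short proof of these results from the definitions
    and textbook facts. The combinatorial part is an induction that glues two
    permutations of overlapping intervals. Freeness and self-duality follow
    from two applications of the fundamental theorem of Hopf modules.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

Several combinatorial Hopf algebras arise by grouping permutations into
classes and summing each class in the Malvenuto-Reutenauer
algebra~$\FQSym$~\cite{MR95,DHT02}. The Loday-Ronco algebra of binary
trees~\cite{LR98} is obtained in this way from the sylvester
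congruence~\cite{HNT05}. Reading~\cite{Rea05} found a larger example, studied
further by Law and Reading~\cite{LR12}, whose dimensions count Baxter
permutations~\cite{Bax64}. By a bijection of Dulucq and Guibert~\cite{DG98},
they also count pairs of twin binary trees.
\smallskip

Giraudo~\cite{Gir12} rebuilt this algebra from a congruence on words. His main
result has three parts. First, the Baxter classes are the fibers of an
insertion map onto pairs of twin binary trees, and each class of permutations
contains exactly one Baxter permutation~\cite[Theorems 4.6, 4.13, 4.14]{Gir12}.
Second, the class sums span a Hopf subalgebra~$\Baxter$
of~$\FQSym$~\cite[Theorem 6.2]{Gir12}. Third, $\Baxter$ is free, cofree,
self-dual, and free as a dendriform algebra, and its primitive elements form a
free Lie algebra~\cite[Corollary 6.15]{Gir12}. The proof relies on the theory
of the sylvester monoid, the Dulucq-Guibert bijection, a criterion of Hivert
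and Nzeutchap, and Foissy's structure theorem for bidendriform
bialgebras~\cite{Foi07}. Other treatments of the combinatorial part pass
through rectangulations~\cite{FFNO11,LR12} or Cambrian trees~\cite{CP17}.
Self-duality also follows from freeness and cofreeness by a second theorem of
Foissy~\cite{Foi12}.
\smallskip

We prove all three parts without any of these tools. The statements are not
new, and the gain in simplicity comes from two arguments.

The first reads a pair of twin trees as a record of the first and the last
letter of a permutation on every interval of values. To find the Baxter
permutation with a given record on~$[a, d]$, we glue those already found
on~$[a, d - 1]$ and~$[a + 1, d]$. Only the relative order of~$a$ and~$d$
remains to be decided, and exactly one choice works. The closest earlier
argument is due to Gawrychowski and Nicholson~\cite{GN15}. They use the same
induction, on positions instead of values, to show that a Baxter permutation
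is determined by the locations of its range minima and maxima. This is the
uniqueness half of Theorem~\ref{thm:Gluing}. We add that the gluing always
succeeds. This gives existence, so that no inverse algorithm, acyclicity
lemma, or enumeration is needed.

The second argument replaces the structure theorem. The operations and
identities we use are Foissy's, and his proof also proceeds in two stages, by
inductions on iterated coproducts. We observe that the identities define two
Hopf modules, one inside the other. The fundamental theorem of Hopf modules
then describes~$\Baxter$ and its dual at once. A general link between rigidity
theorems and modules of this kind is developed in~\cite{LMW15}.
\smallskip

Section~\ref{sec:Prelim} fixes the notation. Section~\ref{sec:Monoid}
identifies the Baxter classes with the fibers of the insertion map, and
Section~\ref{sec:RS} contains the gluing argument and the resulting
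Robinson-Schensted-like correspondence. Section~\ref{sec:Lattice} recovers the
Baxter lattice, which is needed only for the multiplicative bases.
Section~\ref{sec:Hopf} constructs the Hopf algebra and determines its
structure.

\section{Preliminaries} \label{sec:Prelim}

\subsection{Words and permutations}
Letters are positive integers, and $[a, d] := \{a, \dots, d\}$. A
\emph{permutation of an interval}~$I$ is a word containing each element of~$I$
once and no other letter; by default $I = [1, n]$. We write~$u_{|I}$ for the
subword of~$u$ formed by its letters in~$I$. The \emph{standardized
word}~$\Std(u)$ is obtained by renumbering the letters of~$u$ as $1, 2, \dots$
from the smallest to the largest, equal letters being taken from left to
right.

A permutation is \emph{Baxter} if it has no subword $b\,da\,c$ or $c\,ad\,b$,
with $a < b < c < d$, whose two middle letters are adjacent in the
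permutation. We call such subwords \emph{forbidden}. Reversal of words
exchanges the two kinds.

\begin{Lemma} \label{lem:Restriction}
    The restriction of a Baxter permutation to an interval is Baxter.
\end{Lemma}
\begin{proof}
    Up to reversal, suppose that $b\,da\,c$ is forbidden in~$\sigma_{|I}$.
    Every letter of the factor of~$\sigma$ running from~$d$ to~$a$ is at
    least~$d$ or at most~$a$. This factor therefore contains adjacent
    letters~$d'a'$ with $d' \geq d$ and $a' \leq a$, and $b\,d'a'\,c$ is
    forbidden in~$\sigma$.
\end{proof}

\subsection{Pairs of twin binary trees}
Number the internal nodes of a binary tree~$T$ from~$1$ to~$n$ in inorder.
Every nonempty interval $I \subseteq [1, n]$ contains a node~$T(I)$ which is
an ancestor of all its other nodes. Indeed, either~$I$ contains the root,
or~$I$ lies in one of the two subtrees. Clearly
\begin{equation} \label{eq:Heredity}
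    T(I) \in I' \subseteq I \quad \text{implies} \quad T(I') = T(I).
\end{equation}
The function $I \mapsto T(I)$ determines~$T$, since it gives the root and then
the roots of the subtrees. This is the usual link between Cartesian
trees~\cite{Vui80} and range minima.

Two trees $T_L$ and~$T_R$ with~$n$ nodes are \emph{twin} if, for each $i < n$,
their leaves lying between the nodes~$i$ and~$i + 1$ have opposite
orientations. Such a leaf is attached to the lower of the two nodes, so the
condition reads
\begin{equation} \label{eq:Twin}
    T_L([i, i + 1]) \ne T_R([i, i + 1]) \qquad (1 \leq i < n).
\end{equation}

Label the node~$i$ of both trees by~$w_i$, where~$w$ is a nondecreasing word.
The result is a \emph{pair of twin binary search trees} if no label reappears
in the left subtree of its node in~$T_L$, or in the right subtree of its node
in~$T_R$. In view of~\eqref{eq:Twin}, each of these two requirements says that
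\begin{equation} \label{eq:Search}
    w_i = w_{i + 1} \quad \text{implies} \quad T_L([i, i + 1]) = i.
\end{equation}

\section{The Baxter monoid} \label{sec:Monoid}

\subsection{The congruence and the insertion map}
The \emph{Baxter congruence}~$\equiv$ is generated by the relations
\begin{align*}
    c\,u\,ad\,v\,b & \equiv c\,u\,da\,v\,b \qquad (a \leq b < c \leq d), \\
    b\,u\,da\,v\,c & \equiv b\,u\,ad\,v\,c \qquad (a < b \leq c < d),
\end{align*}
where~$u$ and~$v$ are words. Thus two words are congruent when they are linked
by \emph{moves}. A move exchanges two adjacent letters $a < d$, provided that
some letter~$p$ on their left satisfies $a < p \leq d$ and some letter~$q$ on
their right satisfies $a \leq q < d$. In a permutation, this asks for a letter
strictly between~$a$ and~$d$ on each side.

The \emph{$\PS$-symbol} of a word~$u$ is the pair $\PS(u) = (T_L, T_R)$ of
binary search trees built by leaf insertion of its letters. For~$T_L$ we
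read~$u$ from left to right and send ties to the right. For~$T_R$ we read~$u$
from right to left and send ties to the left. For a permutation, the labels
are the inorder numbers and can be forgotten.

\begin{Lemma} \label{lem:FirstLast}
    Let~$\sigma$ be a permutation and $\PS(\sigma) = (T_L, T_R)$. For every
    nonempty interval~$I$, the word~$\sigma_{|I}$ begins with~$T_L(I)$ and
    ends with~$T_R(I)$. In particular, $T_L$ and~$T_R$ are twin.
\end{Lemma}
\begin{proof}
    The root of~$T_L$ is~$\sigma_1$, which settles the case $\sigma_1 \in I$.
    Otherwise~$I$ lies in one subtree. This subtree is built from the letters
    smaller than~$\sigma_1$, or from the larger ones, and induction applies.
    Reversal gives the claim for~$T_R$, and~\eqref{eq:Twin} follows.
\end{proof}

Hence two permutations of~$[1, n]$ have the same $\PS$-symbol exactly when
their restrictions to every interval have the same first letter and the same
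last letter.

\subsection{Classes and fibers}
The next proof is the standard way of connecting the linear extensions of a
poset, used for Cambrian trees in~\cite{CP17}.

\begin{Proposition} \label{prop:Fibers}
    Two permutations $\sigma$ and~$\tau$ are congruent if and only if
    $\PS(\sigma) = \PS(\tau)$.
\end{Proposition}
\begin{proof}
    A move exchanging $a < d$ changes~$\sigma_{|I}$ only if $[a, d] \subseteq
    I$. In that case~$\sigma_{|I}$ has a letter on each side of the pair, so
    its first and last letters stay the same.

    Conversely, let $\PS(\sigma) = \PS(\tau)$ and $\sigma \ne \tau$. Some two
    adjacent letters of~$\sigma$, say $a < d$, occur in the opposite order
    in~$\tau$. Neither of them begins or ends~$\sigma_{|[a, d]}$, since it
    would then also begin or end~$\tau_{|[a, d]}$. So exchanging them is a
    move. It decreases the number of pairs that $\sigma$ and~$\tau$ order
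    differently, and we conclude by induction.
\end{proof}

\begin{Lemma} \label{lem:Words}
    Let~$w$ be a nondecreasing word. Standardization is a bijection from the
    rearrangements of~$w$ to the permutations~$\sigma$ such that~$\PS(\sigma)$
    satisfies~\eqref{eq:Search}. Moves correspond to moves, and~$\PS(u)$ is
    $\PS(\Std(u))$ labeled by~$w$.
\end{Lemma}
\begin{proof}
    By Lemma~\ref{lem:FirstLast}, condition~\eqref{eq:Search} says that~$i$
    precedes~$i + 1$ in~$\sigma$ whenever $w_i = w_{i + 1}$, which gives the
    bijection. Standardization regards the left one of two equal letters as
    the smaller, and so do both insertions. Under this convention, the
    inequalities defining a move say that $p$ and~$q$ lie strictly between~$a$
    and~$d$, while no letter has a value between two adjacent equal letters.
\end{proof}

\section{The Robinson-Schensted-like correspondence} \label{sec:RS}

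\subsection{Gluing Baxter permutations}

\begin{Theorem} \label{thm:Gluing}
    Every pair $(T_L, T_R)$ of twin binary trees is the $\PS$-symbol of
    exactly one Baxter permutation.
\end{Theorem}
\begin{proof}
    Say that a permutation~$\sigma$ of an interval \emph{fits} if, for every
    nonempty subinterval~$I'$, the word~$\sigma_{|I'}$ begins with~$T_L(I')$
    and ends with~$T_R(I')$. By Lemma~\ref{lem:FirstLast}, it suffices to show
    that each interval $I = [a, d]$ has exactly one fitting Baxter
    permutation~$\sigma^I$. We use induction on~$|I|$. The case $|I| = 1$ is
    trivial, and the case $|I| = 2$ is~\eqref{eq:Twin}.

    Let $|I| \geq 3$. By Lemma~\ref{lem:Restriction} and uniqueness, both
    $\sigma^{[a, d - 1]}$ and~$\sigma^{[a + 1, d]}$ restrict to $\pi :=
    \sigma^{[a + 1, d - 1]}$. They are thus obtained by inserting~$a$,
    respectively~$d$, into a gap of~$\pi$, the two ends counting as gaps. For
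    the same reason, $\sigma^I$ must be a \emph{candidate}, that is, a
    permutation of~$I$ restricting to $\sigma^{[a, d - 1]}$
    and~$\sigma^{[a + 1, d]}$. A candidate already has the required first and
    last letters on all proper subintervals. It has two further properties.
    \begin{itemize}
        \item[(A)] Any forbidden subword has $a$ and~$d$ as its two adjacent
        middle letters. Otherwise it would survive in one of the two
        restrictions.
        \item[(B)] The first letter is~$T_L(I)$, unless the first two letters
        are $a$ and~$d$ in some order and~$T_L(I)$ is the second one. Indeed,
        every pair of letters other than $\{a, d\}$ lies in $[a, d - 1]$ or
        in~$[a + 1, d]$, so by~\eqref{eq:Heredity} the letter~$T_L(I)$ comes
        first in every such pair containing it. The mirror statement holds
        for~$T_R(I)$.
    \end{itemize}

    {\bf Case 1:} {\it $a$ and~$d$ go into different gaps.} There is one
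    candidate, and $a$ and~$d$ are not adjacent in it. It is Baxter by~(A) and
    fits by~(B).

    In the other cases $\pi = uv$ and the candidates are $u\,ad\,v$
    and~$u\,da\,v$.

    {\bf Case 2:} {\it $u$ or~$v$ is empty.} By symmetry, let~$u$ be empty, so
    that~$v$ is not. Both candidates are Baxter by~(A). By~(B), both end
    with~$T_R(I)$, and $T_L(I) \in \{a, d\}$. So exactly one of them fits.

    {\bf Case 3:} {\it $u$ and~$v$ are nonempty.} Both candidates fit by~(B).
    Let~$x$ be the last letter of~$u$ and~$y$ the first letter of~$v$. We show
    that exactly one candidate is Baxter. Up to reversal, assume $x > y$. Then
    $x\,ad\,y$ is forbidden in~$u\,ad\,v$. Suppose that $u\,da\,v$ also has a
    forbidden subword. By~(A) it is $b\,da\,c$, with~$b$ in~$u$, $c$ in~$v$,
    and $b < c$. If $b < y$, then $b\,xa\,y$ is forbidden in $u\,a\,v =
    \sigma^{[a, d - 1]}$. If $b > y$, then $b\,dy\,c$ is forbidden in
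    $u\,d\,v = \sigma^{[a + 1, d]}$. Both are impossible, so $u\,da\,v$ is
    Baxter.
\end{proof}

For instance, $521436$ and $524376$ glue to~$5214376$ by Case~1. The words
$213$ and~$243$ have the candidates $2143$ and~$2413$, and Case~3
selects~$2143$.

\subsection{The correspondence on words}
Let $\sigma = \Std(u)$. The \emph{$\QS$-symbol}~$\QS(u)$ is the
pair~$\PS(\sigma)$ with the node~$i$ of both trees labeled
by~$\sigma^{-1}(i)$. By Lemma~\ref{lem:FirstLast}, it consists of the
increasing and the decreasing binary tree of~$\sigma^{-1}$.

\begin{Theorem} \label{thm:Correspondence}
    The map~$\PS$ induces a bijection from Baxter classes of words to pairs of
    twin binary search trees. Each class of permutations contains exactly one
    Baxter permutation. Moreover, $u \mapsto (\PS(u), \QS(u))$ is a bijection
    from words to pairs $(P, Q)$ of the same shape, where~$P$ is a pair of
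    twin binary search trees and~$Q$ consists of an increasing and a
    decreasing tree having the same permutation as inorder reading.
\end{Theorem}
\begin{proof}
    By Proposition~\ref{prop:Fibers} and Theorem~\ref{thm:Gluing}, the classes
    of permutations correspond to the pairs of twin trees, and each contains
    one Baxter permutation. By Lemma~\ref{lem:Words}, the classes of
    rearrangements of~$w$ correspond to the pairs
    satisfying~\eqref{eq:Search}. This proves the first two claims.

    If~$Q$ has inorder reading~$\sigma^{-1}$, then its shape is~$\PS(\sigma)$
    by Lemma~\ref{lem:FirstLast}. So $(P, Q)$ amounts to a nondecreasing
    word~$w$ and a permutation~$\sigma$ such that~$\PS(\sigma)$
    satisfies~\eqref{eq:Search}. By Lemma~\ref{lem:Words}, this amounts to a
    word.
\end{proof}

\section{The Baxter lattice} \label{sec:Lattice}

Call $(i, j)$ an \emph{inversion} of~$\sigma$ if $i < j$ and~$j$ precedes~$i$.
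Ordered by inclusion of inversion sets, the permutations of~$[1, n]$ form a
lattice, the \emph{permutohedron}. The inversion set of $\sigma \vee \tau$ is
the transitive closure of the union of those of $\sigma$
and~$\tau$~\cite{Mar94}, and reversal exchanges joins and meets. The
set~$C(\sigma)$ used below is a variant of the bracket vectors
of~\cite{HT72}.

\begin{Theorem} \label{thm:Lattice}
    The Baxter congruence is a lattice congruence of the permutohedron.
\end{Theorem}
\begin{proof}
    For all $a \leq d$, consider the two statements ``$\sigma_{|[a, d]}$
    begins with~$a$'' and ``$\sigma_{|[a, d]}$ ends with~$d$''.
    Let~$C(\sigma)$ be the set of those that are true. The first letter
    of~$\sigma_{|[a, d]}$ is the least $r \in [a, d]$ that
    begins~$\sigma_{|[r, d]}$, and its last letter is the greatest $r \in [a,
    d]$ that ends~$\sigma_{|[a, r]}$. Hence $\sigma \equiv \tau$ if and only
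    if $C(\sigma) = C(\tau)$.

    The first statement says that there is no inversion $(a, j)$ with $j \leq
    d$, and the second that there is no inversion $(i, d)$ with $i \geq a$.
    Both properties are preserved by unions and transitive closures, so
    $C(\sigma \vee \tau) = C(\sigma) \cap C(\tau)$. Thus~$\equiv$ respects
    joins. It is invariant under reversal, so it also respects meets.
\end{proof}

The pairs of twin trees with~$n$ nodes therefore form a lattice. The class of
a pair~$J$ has a least element~$\sigma_J$, and
\begin{equation} \label{eq:Order}
    J \leq \PS(\pi) \quad \text{if and only if} \quad \sigma_J \leq \pi.
\end{equation}
A permutation is least in its class if and only if no move lowers it. Indeed,
if it is not least, the proof of Proposition~\ref{prop:Fibers} with $\tau =
\sigma_J$ produces a lowering move.

\section{The Hopf algebra} \label{sec:Hopf}

We work over a field~$\K$ of characteristic zero. Duals are graded duals,
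and~$H^+$ is the part of positive degree of~$H$.

\subsection{Operations on free quasi-symmetric functions}
The Hopf algebra~$\FQSym$ has a basis~$(\F_\sigma)$ indexed by permutations.
The product~$\F_\sigma \F_\tau$ is the sum of the~$\F_\pi$ over the
shuffles~$\pi$ of~$\sigma$ with~$\tau$ shifted by~$|\sigma|$, and
\begin{equation*}
    \Delta(\F_\sigma) = \sum_{\sigma = uv} \F_{\Std(u)} \otimes \F_{\Std(v)}.
\end{equation*}
Following~\cite{Foi07}, we split both operations. For~$\tau$ nonempty,
$\F_\sigma \succ \F_\tau$ keeps the shuffles whose last letter comes
from~$\tau$. For~$\sigma$ nonempty, $\rho(\F_\sigma)$ keeps the terms
of~$\Delta(\F_\sigma)$ with the largest letter in~$u$,
and~$\lambda(\F_\sigma)$ keeps those with the largest letter in~$v$. In
positive degrees we put
\begin{equation*}
    x \prec z := xz - x \succ z, \qquad
    \Delta_\prec(z) := \rho(z) - z \otimes 1, \qquad
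    \Delta_\succ(z) := \lambda(z) - 1 \otimes z.
\end{equation*}
With $\prec$ and~$\succ$, the space~$\FQSym^+$ is a dendriform
algebra~\cite{LR98,Lod01}.

We need the following identities, for $x, y \in \FQSym$ and $z \in \FQSym^+$.
On tensors we write $(x \otimes x') \succ (z' \otimes z) := xz' \otimes (x'
\succ z)$.
\begin{gather}
    1 \succ z = z, \qquad (xy) \succ z = x \succ (y \succ z),
    \label{eq:Action} \\
    (\id \otimes \lambda) \lambda = (\Delta \otimes \id) \lambda, \quad
    (\rho \otimes \id) \rho = (\id \otimes \Delta) \rho, \quad
    (\id \otimes \rho) \lambda = (\lambda \otimes \id) \rho,
    \label{eq:Coaction} \\
    \rho(xz) = \Delta(x) \, \rho(z), \label{eq:First} \\
    \lambda(x \succ z) = \Delta(x) \succ \lambda(z), \qquad
    \Delta_\prec(x \succ z) = \Delta(x) \succ \Delta_\prec(z).
    \label{eq:Second}
\end{gather}
In~\eqref{eq:Action}, both sides list the shuffles that end with a letter
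of~$z$. In~\eqref{eq:Coaction}, both sides list the factorizations into three
words with the largest letter in the third, first, or second word,
respectively. For~\eqref{eq:First} and~\eqref{eq:Second}, cutting a shuffle of
$x$ and~$z$ amounts to cutting both words, then shuffling the two prefixes and
the two suffixes. The largest letter always comes from~$z$.
In~\eqref{eq:Second} the right part of each cut is nonempty, so it carries the
last letter.

The counit conditions are clear. Thus $\succ$ is a left action on~$\FQSym^+$,
while $\lambda$ is a left coaction and~$\rho$ is a right coaction.

\subsection{Construction of the Hopf algebra}
For a pair~$J$ of twin binary trees, let
\begin{equation*}
    \PP_J := \sum_{\PS(\sigma) = J} \F_\sigma.
\end{equation*}
The verification below is the usual one for plactic-like congruences;
see~\cite{DHT02,HNT05}.

\begin{Theorem} \label{thm:Hopf}
    The elements~$\PP_J$ form a basis of a Hopf subalgebra~$\Baxter$
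    of~$\FQSym$, which is stable under $\succ$, $\lambda$, and~$\rho$.
\end{Theorem}
\begin{proof}
    By Proposition~\ref{prop:Fibers} and Theorem~\ref{thm:Gluing}, the~$\PP_J$
    form a basis of the space of sums $\sum c(\sigma) \F_\sigma$ with~$c$
    invariant under moves. Take two such sums, of degrees $m$ and~$n - m$,
    with coefficients $c$ and~$c'$. The coefficient of~$\F_\pi$ in their
    product is
    \begin{equation*}
        c\left(\pi_{|[1, m]}\right) \,
        c'\left(\Std\left(\pi_{|[m + 1, n]}\right)\right).
    \end{equation*}
    A move on~$\pi$ acts on each restriction as a move or not at all, and it
    fixes the last letter of~$\pi$. This gives stability under the product and
    under~$\succ$.

    For a sum of degree~$n$, the coefficient of $\F_\sigma \otimes \F_\tau$ in
    its coproduct is $\sum_S c(u_S v_S)$. Here~$S$ runs over the subsets
    of~$[1, n]$ of size~$|\sigma|$, the word~$u_S$ is the arrangement of~$S$
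    with standardization~$\sigma$, and~$v_S$ is the arrangement of its
    complement with standardization~$\tau$. A move on $\sigma$ or~$\tau$ is a
    move on~$u_S v_S$, so every term is invariant. This gives stability
    under~$\Delta$. Keeping the terms with $n \in S$, or with $n \notin S$,
    gives stability under $\rho$ and~$\lambda$. Finally, a connected graded
    bialgebra is a Hopf algebra.
\end{proof}

The dual carries the same operations. Under the symmetric pairing $\langle
\F_\sigma, \F_\tau \rangle = \delta_{\sigma, \tau^{-1}}$, the product is
adjoint to~$\Delta$ and~$\succ$ is adjoint to~$\lambda$. Indeed, $\pi$ occurs
in~$\F_\sigma \F_\tau$ exactly when $\pi^{-1} = uv$ with $\Std(u) =
\sigma^{-1}$ and $\Std(v) = \tau^{-1}$, and its last letter comes from~$\tau$
exactly when the largest letter of~$uv$ is in~$v$. By Theorem~\ref{thm:Hopf},
these four operations therefore descend to $\Baxter^\star = \FQSym /
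\Baxter^\perp$, and so does $\rho = \Delta - \lambda$. Hence
\eqref{eq:Action}--\eqref{eq:Second} hold both in~$\Baxter$ and
in~$\Baxter^\star$.

\subsection{Freeness and self-duality}
We recall the fundamental theorem of Hopf modules~\cite[Theorem 4.1.1]{Swe69}.
Let~$H$ be a Hopf algebra, and let~$M$ be a left $H$-module with a left
coaction~$\delta$ such that $\delta(x \cdot m) = \Delta(x) \cdot \delta(m)$.
Then the action induces a bijection
\begin{equation} \label{eq:HopfModule}
    H \otimes \{m \in M : \delta(m) = 1 \otimes m\} \longrightarrow M.
\end{equation}
Its inverse is $m \mapsto \sum m_{(-2)} \otimes S(m_{(-1)}) \cdot m_{(0)}$,
where~$S$ is the antipode. When~$H$ is connected graded, it remains a Hopf
algebra under the opposite coproduct. The statement then also holds for a
right coaction, with the condition $\delta(m) = m \otimes 1$.

\begin{Proposition} \label{prop:Structure}
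    Let~$H$ be $\Baxter$ or~$\Baxter^\star$. Let $N := \ker \Delta_\prec
    \subseteq H^+$, and let $V := N \cap \ker \Delta_\succ$ be the space of
    totally primitive elements. Then the maps
    \begin{equation*}
        H \otimes N \to H^+, \quad x \otimes z \mapsto xz,
        \qquad \text{and} \qquad
        H \otimes V \to N, \quad y \otimes t \mapsto y \succ t,
    \end{equation*}
    are bijective. Moreover, for $y \in H$ and $t \in V$,
    \begin{equation} \label{eq:Cocycle}
        \Delta(y \succ t) =
        (y \succ t) \otimes 1 + \Delta(y) \succ (1 \otimes t).
    \end{equation}
\end{Proposition}
\begin{proof}
    By~\eqref{eq:First}, the space~$H^+$ is a Hopf module for left
    multiplication and~$\rho$. So~\eqref{eq:HopfModule} gives the first
    bijection.

    The second identity of~\eqref{eq:Second} shows that $H \succ N \subseteq
    N$. For $z \in N$, the last identity of~\eqref{eq:Coaction} gives $(\id
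    \otimes \rho) \lambda(z) = \lambda(z) \otimes 1$, so $\lambda(z) \in H
    \otimes N$. By the first identity of~\eqref{eq:Second}, $N$ is then a Hopf
    module for $\succ$ and~$\lambda$. So~\eqref{eq:HopfModule} gives the
    second bijection.

    Finally, $\rho(y \succ t) = (y \succ t) \otimes 1$ and $\lambda(y \succ t)
    = \Delta(y) \succ (1 \otimes t)$. Their sum is~\eqref{eq:Cocycle}.
\end{proof}

\begin{Theorem} \label{thm:Structure}
    The Hopf algebra~$\Baxter$ is free as an algebra, cofree as a coalgebra,
    and isomorphic to its dual. The dendriform algebra~$\Baxter^+$ is free on
    its totally primitive elements, and the Lie algebra of primitive elements
    is free.
\end{Theorem}
\begin{proof}
    {\it Freeness and cofreeness.} Iterating $H = \K \oplus (H \otimes N)$
    shows that~$H$ is the free algebra on~$N$. This applies to both $\Baxter$
    and~$\Baxter^\star$, so~$\Baxter$ is free and cofree.

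    {\it Self-duality.} Let~$B(X)$ and~$V(X)$ be the Hilbert series of $H$
    and~$V$. Proposition~\ref{prop:Structure} gives
    \begin{equation} \label{eq:Series}
        B(X) = 1 + B(X)^2 \, V(X).
    \end{equation}
    As $\Baxter$ and its dual have the same Hilbert series, there is a graded
    linear bijection~$\theta$ between their spaces of totally primitive
    elements. Define $\Theta : \Baxter \to \Baxter^\star$ by induction on the
    degree:
    \begin{equation*}
        \Theta(1) := 1, \qquad
        \Theta\big(x \, (y \succ t)\big) :=
        \Theta(x) \, \big(\Theta(y) \succ \theta(t)\big).
    \end{equation*}
    By Proposition~\ref{prop:Structure} and induction, $\Theta$ is well
    defined, bijective, and multiplicative. By~\eqref{eq:Cocycle} and
    induction, it commutes with~$\Delta$ on the generators $y \succ t$, hence
    everywhere. It is thus an isomorphism of graded Hopf algebras.

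    {\it Dendriform freeness.} From now on $H = \Baxter$. By
    Proposition~\ref{prop:Structure}, the space~$V$ generates~$H^+$ under
    $\prec$ and~$\succ$. The free dendriform algebra on~$V$ has a basis of
    nonempty binary trees with nodes labeled by a basis of~$V$~\cite{Lod01}.
    With a unit added, its Hilbert series therefore
    satisfies~\eqref{eq:Series}, which has only one power series solution. So
    its surjection onto~$H^+$ is bijective.

    {\it Primitive elements.} Let~$\g$ be their Lie algebra and~$U$ its
    enveloping algebra. In characteristic zero, $U$ embeds in~$H$. A connected
    graded Hopf algebra is a free module over any graded Hopf
    subalgebra~\cite[Theorem 4.4]{MM65}, so $H$ and $H^+ \simeq H \otimes N$
    are free left $U$-modules. The resolution $0 \to H^+ \to H \to \K \to 0$
    gives $H_2(\g; \K) = \operatorname{Tor}^U_2(\K, \K) = 0$. Write $\g = L /
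    R$, with~$L$ the free Lie algebra on a minimal set of homogeneous
    generators. Hopf's formula $H_2(\g; \K) = R / [L,
    R]$~\cite[Chapter 7]{Wei94} gives $R = [L, R]$, and the grading forces $R
    = 0$.
\end{proof}

\subsection{Multiplicative bases}
For completeness we also derive the explicit generators, by the argument
of~\cite{Gir12}. Let $\sigma \Over \tau$ be~$\sigma$ followed by~$\tau$
shifted by~$|\sigma|$. A nonempty permutation is \emph{connected} if it has no
nontrivial factorization of this form, and every permutation factors uniquely
into connected ones. Put $J \Over K := \PS(\sigma_J \Over \sigma_K)$, and
call~$J$ \emph{connected} if~$\sigma_J$ is.

\begin{Proposition}
    The elements $\E_J := \sum_{J \leq J'} \PP_{J'}$ form a basis of~$\Baxter$
    and satisfy $\E_J \E_K = \E_{J \Over K}$. Those with~$J$ connected
    generate~$\Baxter$ freely.
\end{Proposition}
\begin{proof}
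    They form a basis by triangularity. Let $\E^\sigma := \sum_{\sigma \leq
    \pi} \F_\pi$, so that $\E_J = \E^{\sigma_J}$ by~\eqref{eq:Order}. A
    permutation lies above $\sigma \Over \tau$ exactly when its first
    $|\sigma|$ values are arranged above~$\sigma$ and its other values
    above~$\tau$. Hence $\E^\sigma \E^\tau = \E^{\sigma \Over \tau}$.

    A move lowering $\sigma \Over \tau$ takes place, with its two witnesses
    $p$ and~$q$, inside one factor. So $\sigma \Over \tau$ is least in its
    class if and only if $\sigma$ and~$\tau$ are. The~$\sigma_J$ therefore
    form a free monoid under~$\Over$, generated by the connected ones.
\end{proof}

Reversal is an algebra automorphism of~$\Baxter$ that reverses the order. It
turns this proposition into the corresponding statement for the basis $\HH_J
:= \sum_{J' \leq J} \PP_{J'}$.

\end{document}
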